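\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amssymb,geometry}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\thom}{th}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BGL}{BGL}
\DeclareMathOperator{\BSL}{BSL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Uni}{\mathcal{U}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\Sup}{\Sigma^{\infty}_+}
\newcommand{\SHe}{\SH(S)[\eta^{-1}]}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem*{theorem*}{Theorem}
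\newtheorem*{proposition*}{Proposition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\begin{abstract}
We give short proofs of Haution's theorems on the eta-periodic motivic stable
homotopy category: the splitting for odd rank vector bundles, the invariance of
Thom spaces under twisting by squares, the equivalence of $\SL$- and
$\SL^c$-orientations, and the computations of classifying spaces. All of them
are deduced from one property of even rank bundles, which the twistor fibration
reduces to the definition of the Hopf map.
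\end{abstract}

\title[Hopf maps of even rank bundles]{Hopf maps of even rank bundles in
eta-periodic motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The Witt groups of a projective space of even dimension are those of a point.
Ananyevskiy \cite{Ana-Push} showed that, over a field, the same is true of every
representable ring cohomology theory which inverts the Hopf map
\[
\eta \colon \Ab^2 \smallsetminus \{0\} \to \Pp^1.
\]
When such a theory is moreover $\SL$-oriented, Euler classes of odd rank bundles
vanish, by work of Levine \cite[Lemma~4.3]{Levine} and Ananyevskiy
\cite[Theorem~7.4]{Ana-SL}. Haution \cite{Haution} discovered that these
phenomena already take place in the category $\SHe$, for any noetherian scheme
$S$ of finite dimension. In this paper we give simpler proofs, in the same
generality, of the five results displayed in the introduction of
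\cite{Haution}.\\

Write $W^\circ$ for a vector bundle $W$ with its zero-section removed. Everything
will follow from one fact:
\[
\text{if $W$ has even rank, then $W^\circ \to \Pp(W)$ is invertible in $\SHe$.}
\tag{$*$}
\]
Equivalently, the Thom space of $\Oc(-1)$ over $\Pp(W)$ vanishes. This is a case
of \cite[(4.1.5)]{Haution}, where it comes at the end of a long chain of
deductions. Our point is that it has a direct proof of a few lines, so that the
chain can be reversed. In rank two, $(*)$ is locally the invertibility of
$\eta$. In general $W$ locally carries a symplectic form, and the space of
nondegenerate planes containing a given line is an affine space, which brings us
back to rank two.

The central result of \cite{Haution} is the following (see \rref{prop:odd}).

\begin{proposition*}
For a vector bundle $E$ of odd rank on a smooth $S$-scheme $X$, the map
$E^\circ \to X$ is a split epimorphism in $\SHe$, and there it is a split
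coequaliser of the two projections
$E^\circ \times_X E^\circ \rightrightarrows E^\circ$.
\end{proposition*}

We obtain the section from a single Mayer--Vietoris triangle, by applying $(*)$
to $E \oplus 1$. Next, $(*)$ shows that the Thom space of an even rank bundle
depends only on its projective bundle, which is unchanged by tensoring with a
line bundle. This leads to the second result (see \rref{prop:twist}).

\begin{proposition*}
If $V$ is a vector bundle and $L$ a line bundle on $X$, then the objects
$\Th_X(V)$ and $\Th_X(V \otimes L^{\otimes 2})$ of $\SHe$ are isomorphic.
\end{proposition*}

The same observation provides a closed formula \eqref{eq:theta} for the Thom
classes in the third result (see \rref{th:orientation}).

\begin{theorem*}
For an $\eta$-periodic commutative ring spectrum, restriction is a bijection
from its $\SL^c$-orientations to its $\SL$-orientations.
\end{theorem*}

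The last two results concern classifying spaces (see \rref{th:diag} and
\rref{th:GL}).

\begin{theorem*}
The maps $S \to \BB\Gm$ and $S \to \BB\mu_n$ for odd $n$, as well as the Kummer
map $\Gm \to \BB\mu_n$ for even $n>0$, are invertible in $\SHe$.
\end{theorem*}

\begin{theorem*}
If $n \geq 1$ and $r \geq 0$, then the following maps are invertible in $\SHe$:
\[
\BSL_n \to \BSL_n^c, \qquad \BSL_{2r+1} \to \BGL_{2r+1}, \qquad
\BGL_{2r} \to \BGL_{2r+1}.
\]
\end{theorem*}

We prove the latter by passing to fibres over the classifying space of the
general linear group. Its three assertions then reduce to the invertibility of
$\Gm \to \BB\mu_2$, of $\BB\mu_{2r+1} \to S$ and of $\Pp^{2r} \to S$.\\

Let us compare with the route taken in \cite{Haution}. There $\eta$ is first
expressed through the action of $\Gm$ on $\Ab^1/\Gm$. Together with the relation
$\langle u^2 \rangle =1$, proved using elementary matrices, this settles the case
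of line bundles. Isomorphisms between Thom spaces are then built by descent along
$L^\circ \to X$. They enter an inductive computation of twisted projective
spaces, based on homotopy purity, from which the case of odd rank bundles is
deduced. The theorem on orientations requires a second descent, and a formula
for the effect on Thom classes of rescaling the trivialisation of the
determinant. None of these steps occurs below. Beyond the formal properties of
$\SHe$, we use homotopy invariance, Zariski descent, and the contractibility of
infinite Stiefel varieties.

Several ingredients are borrowed. The proof of $(*)$ uses the algebraic
quaternionic projective space of Panin--Walter \cite{PW-HP}, and is modelled on
the classical twistor fibration $\mathbb{CP}^{2n-1} \to \mathbb{HP}^{n-1}$. The
Mayer--Vietoris decomposition of $\Th_{\Pp^1}(\Oc(-1))$ appears in Hoyois' study
of the Hopf map \cite[\S3]{Hoyois-sphere}. The isomorphism
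$\Th(L) \simeq \Th(L^\vee)$, and the passage from an $\SL^c$-bundle to the
$\SL$-bundle $E \oplus L^\vee \oplus L^\vee$, are due to Ananyevskiy
\cite[\S4]{Ana-SL}. Arguments retained from \cite{Haution} are indicated where
they occur, and are given in full.

More recently, Brazelton--Wendt \cite{BW} and Nandy--Zolotarev \cite{NZ} have
shown that the map of Thom spectra $\mathrm{MSL} \to \mathrm{MSL}^c$ becomes
invertible with $\eta$, a counterpart of the theorem on orientations. The former
rely on cohomology computations over a field, and the latter identify the
cofibre of this map with a suspension of $\mathrm{MGL}$. We do not use these
results.

\section{Notation and basic facts}

\begin{para}
We fix a noetherian scheme $S$ of finite dimension, and let $\Sm_S$ consist of
the $S$-schemes which are smooth, separated and of finite type. Vector bundles
live on schemes in $\Sm_S$. Treating connected components separately, we assume
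that their ranks are constant. The trivial line bundle is written $1$. For a
vector bundle $E$, we let $\Pp(E)$ be the scheme of line subbundles of $E$, with
tautological bundle $\Oc(-1)$. Thus $E^\circ = \Oc(-1)^\circ$.
\end{para}

\begin{para}
\label{p:equiv}
A \emph{space} is a simplicial presheaf on $\Sm_S$, and presheaves of groupoids
are regarded as spaces through their nerves. The category $\SHe$ is the monoidal
Bousfield localisation of the motivic stable homotopy category at $\eta$ (see
\cite[\S6]{Bachmann}). Its unit is $\Un_S$, and the object $T=\Ab^1/\Gm$ is
invertible.

A map of spaces is an \emph{$\eta$-equivalence} if its image under $\Sup$ is
invertible in $\SHe$. The map $\eta$ is one, since base points do not affect the
cofibre. So is every motivic equivalence, for instance a Zariski-local
equivalence, or the projection of a torsor under a vector bundle. The class of
$\eta$-equivalences has the two-out-of-three property. It is stable under
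homotopy colimits and under the product with a space, because $\Sup$ and the
localisation are monoidal and preserve homotopy colimits.
\end{para}

\begin{para}
\label{p:Thom}
For a vector bundle $V$ on $X$ we set $\Th_X(V) = V/V^\circ$, and use the same
symbol for its suspension spectrum. Pullbacks of bundles are left out of the
notation. We have $\Th_X(0)=X_+$, and
$\Th_X(V \oplus W) \simeq \Th_X(V) \wedge \Th_S(W)$ if $W$ comes from $S$.

For arbitrary vector bundles $V,W$ on $X$, the scheme $(V \oplus W)^\circ$ is the
union of the open subschemes $V^\circ \times_X W$ and $V \times_X W^\circ$. So
$\Th_W(V)/\Th_{W^\circ}(V) \to \Th_X(V \oplus W)$ is a Zariski-local equivalence.
By homotopy invariance we get a cofibre sequence, natural in $(X,V,W)$,
\begin{equation}
\label{eq:cofibre}
\Th_{W^\circ}(V) \to \Th_X(V) \to \Th_X(V \oplus W).
\end{equation}
In particular $W^\circ \to X$ is an $\eta$-equivalence if and only if
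$\Th_X(W)=0$ in $\SHe$.
\end{para}

\begin{para}
\label{p:MV}
An open covering $X = U \cup U'$ gives a Mayer--Vietoris triangle
\[
\Th_{U \cap U'}(V) \to \Th_U(V) \oplus \Th_{U'}(V) \to \Th_X(V) \to
\Sigma^{1,0}\Th_{U \cap U'}(V).
\]
Let $F \to F'$ be an $\eta$-equivalence in $\Sm_S$. By induction on the size of a
covering, it follows that a morphism of smooth $X$-schemes which is
Zariski-locally on $X$ isomorphic to $X \times F \to X \times F'$ is an
$\eta$-equivalence.
\end{para}

\begin{para}
\label{p:sharp}
Any $X \in \Sm_S$ may itself serve as the base. Viewing smooth $X$-schemes as
$S$-schemes induces an exact functor $\SH(X)[\eta^{-1}] \to \SHe$, which sends
$\Th_Y(V)$ to $\Th_Y(V)$.
\end{para}

\section{Hopf maps and nowhere vanishing sections}

\subsection*{Even rank vector bundles}

\begin{proposition}
\label{prop:even}
Let $W$ be a vector bundle of even rank on $X \in \Sm_S$. Then
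$W^\circ \to \Pp(W)$ is an $\eta$-equivalence. Equivalently,
$\Th_{\Pp(W)}(\Oc(-1))=0$ in $\SHe$.
\end{proposition}
\begin{proof}
By \rref{p:MV}, it is enough to treat, in each rank, the trivial bundle on $S$.
In rank zero both schemes are empty, and in rank two the map is $\eta$. So the
proposition holds for all bundles of rank two, on all schemes in $\Sm_S$.

Now let $W=1^{\oplus 2n}$ with $n \geq 2$, and let $\omega$ be its standard
symplectic form. Let $H \subset \Gr(2,W)$ be the open subscheme of those rank two
subbundles on which $\omega$ is nondegenerate, and $\Uni \subset W$ the
tautological bundle on $H$. We have a cartesian square
\[
\xymatrix{
\Uni^\circ \ar[r] \ar[d] & \Pp(\Uni) \ar[d]^q \\
W^\circ \ar[r] & \Pp(W)
}
\]
whose top arrow is an $\eta$-equivalence, as $\Uni$ has rank two.

For a line subbundle $D \subset W$, the form $\omega$ induces a surjection
$W/D \to D^\vee$. A rank two subbundle $P \supset D$ is nondegenerate exactly
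when $P/D \to D^\vee$ is an isomorphism. Therefore $q$ identifies $\Pp(\Uni)$
with the scheme of splittings of the surjection $W/\Oc(-1) \to \Oc(1)$ over
$\Pp(W)$, which is a torsor under a vector bundle. Both vertical arrows are thus
motivic equivalences, and the bottom arrow is an $\eta$-equivalence.
\end{proof}

\begin{para}
\label{p:cover}
Let $E$ be a vector bundle on $X$. We view $E$ as an open subscheme of
$\Pp(E \oplus 1)$ via $v \mapsto [v:1]$, and let $Q$ be the complement of the
section $[0:1]$. Then
\[
\Pp(E \oplus 1) = E \cup Q, \qquad E \cap Q = E^\circ.
\]
The section $(v,1)$ trivialises $\Oc(-1)$ over $E$. The projection
$Q \to \Pp(E)$, $[v:t] \mapsto [v]$ is a line bundle.
\end{para}

\begin{corollary}
\label{cor:P2r}
For every $r \geq 0$, the map $\Pp^{2r} \to S$ is an $\eta$-equivalence.
\end{corollary}
\begin{proof}
Take $E=1^{\oplus 2r}$ on $S$ in \rref{p:cover}. Since $Q \to \Pp(E)$ is a motivic
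equivalence, the inclusion $E^\circ \to Q$ is an $\eta$-equivalence by
\rref{prop:even}. By Mayer--Vietoris, so is $\Ab^{2r}=E \to \Pp^{2r}$.
\end{proof}

\subsection*{Odd rank vector bundles}

\begin{proposition}
\label{prop:odd}
Let $E,V$ be vector bundles on $X \in \Sm_S$, with $E$ of odd rank. The following
hold in $\SHe$.
\begin{enumerate}[(i)]
\item The projection $p \colon \Th_{E^\circ}(V) \to \Th_X(V)$ has a section, and
\[
\Th_{E^\circ}(V) \simeq \Th_X(V) \oplus \Sigma^{-2,-1}\Th_X(V \oplus E).
\]
\item The map $p$ is a split coequaliser of the projections
\[
p_1,p_2 \colon \Th_{E^\circ \times_X E^\circ}(V) \rightrightarrows
\Th_{E^\circ}(V).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By \rref{p:sharp} we may take $X=S$. We may also take $V=0$, since the general
case then follows by smashing with $\Th_S(V)$.

(i) As $E \oplus 1$ has even rank, we have $\Th_{\Pp(E \oplus 1)}(\Oc(-1))=0$ by
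\rref{prop:even}. So the Mayer--Vietoris triangle of the covering \rref{p:cover}
reduces to an isomorphism
\begin{equation}
\label{eq:split}
\Th_{E^\circ}(\Oc(-1)) \xrightarrow{\sim} \Th_E(\Oc(-1)) \oplus \Th_Q(\Oc(-1)).
\end{equation}
Its first component therefore has a section. Since $\Oc(-1)$ is trivial over $E$,
that component is the $T$-suspension of
$p \colon \Sup E^\circ \to \Sup E \simeq \Un_S$. Hence $p$ has a section $s$. By
\eqref{eq:cofibre} the complementary summand is $\Sigma^{-1,0}\Th_S(E)$. It is
isomorphic to $\Sigma^{-2,-1}\Th_S(E)$, because $\eta$ identifies the spheres
$S^{3,2}$ and $S^{2,1}$.

(ii) This is formal, as in \cite[(2.2.7)]{Haution}. Put $M=\Sup E^\circ$. Then
$\Sup(E^\circ \times_S E^\circ) = M \wedge M$, with $p_1 = \id \wedge p$ and
$p_2 = p \wedge \id$. Setting $t = \id \wedge s \colon M \to M \wedge M$, we have
\[
p \circ p_1 = p \circ p_2, \quad p \circ s = \id, \quad p_1 \circ t = \id, \quad
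p_2 \circ t = s \circ p.
\]
These are the relations defining a split coequaliser.
\end{proof}

\subsection*{Tensor products by line bundles}

\begin{para}
\label{p:kappa}
Let $V,W$ be vector bundles on $X$, with $W$ of even rank. Applying
\rref{prop:even} to the pullbacks of $W$ to $V$ and to $V^\circ$, we see that
$\Th_{W^\circ}(V) \to \Th_{\Pp(W)}(V)$ is invertible in $\SHe$. Thus
\eqref{eq:cofibre} identifies $\Th_X(V \oplus W)$ with the mapping cone of
\[
\Th_{\Pp(W)}(V) \to \Th_X(V).
\]
For a line bundle $L$ on $X$, the rule $D \mapsto D \otimes L$ is an isomorphism
of $X$-schemes $\Pp(W) \to \Pp(W \otimes L)$. We obtain an isomorphism in $\SHe$
\begin{equation}
\label{eq:kappa}
\kappa_L \colon \Th_X(V \oplus W) \xrightarrow{\sim}
\Th_X(V \oplus (W \otimes L)).
\end{equation}
It is given by a zigzag of maps of pointed spaces, each natural in $(X,V,W,L)$.
So $\kappa_L$ commutes with the maps induced by morphisms $X' \to X$ in $\Sm_S$,
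and by isomorphisms of the bundles $V,W,L$. Moreover $\kappa_1$ is the identity.
\end{para}

\begin{proposition}
\label{prop:twist}
Let $F,V$ be vector bundles and $L$ a line bundle on $X \in \Sm_S$. Let $r$ be
the rank of $V$, and $s$ an integer with $rs$ even. Then, in $\SHe$,
\[
\Th_X(F \oplus V) \simeq \Th_X(F \oplus (V \otimes L^{\otimes s})).
\]
\end{proposition}
\begin{proof}
If $r$ is even, this is \eqref{eq:kappa}. Otherwise $s$ is even, and after
replacing $L$ by $L^{\otimes s/2}$ we have $s=2$. Put
$V'=V \otimes L^{\otimes 2}$, and write $B \sim C$ when
$\Th_X(F \oplus B) \simeq \Th_X(F \oplus C)$ in $\SHe$. Taking the dual basis is
an isomorphism of $X$-schemes $L^\circ \simeq (L^\vee)^\circ$, so that
$B \oplus L \sim B \oplus L^\vee$ for every $B$ by \eqref{eq:cofibre} (this is
\cite[Lemma~4.1]{Ana-SL}). Hence
\[
V \oplus 1^{\oplus 2} \sim V \oplus L^\vee \oplus L^\vee
\sim V' \oplus L \oplus L^\vee \sim V' \oplus L \oplus L
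\sim V' \oplus 1^{\oplus 2}.
\]
Here the first and last steps are \eqref{eq:kappa} with $W=1^{\oplus 2}$, and the
second one is $\kappa_{L^{\otimes 2}}$ with $W=V \oplus L^\vee$. It remains to
cancel the invertible object $T \wedge T$.
\end{proof}

\section{Applications to orientations}

\begin{para}
\label{p:bundles}
An \emph{$\SL$-bundle} $(E,\delta)$ consists of a vector bundle $E$ and an
isomorphism $\delta \colon 1 \to \det E$. An \emph{$\SL^c$-bundle}
$(E,L,\lambda)$ consists of a vector bundle $E$, a line bundle $L$, and an
isomorphism $\lambda \colon L^{\otimes 2} \to \det E$ (see \cite[\S3]{PW-BO}).
Isomorphisms are isomorphisms of the constituent bundles respecting $\delta$,
resp.\ $\lambda$. The sum of $\SL^c$-bundles is
$(E \oplus E', L \otimes L', \lambda \otimes \lambda')$, and similarly for
$\SL$-bundles.

We regard $(E,\delta)$ as the $\SL^c$-bundle $(E,1,\delta)$; this is compatible
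with sums and pullbacks. A trivialisation of $L$ gives an isomorphism between
$(E,L,\lambda)$ and an $\SL^c$-bundle of this form, which is the identity on $E$.
\end{para}

\begin{definition}[{\cite[Definition~3.3]{Ana-SL}}]
Let $A$ be a commutative monoid in $\SH(S)$, and write
$A^{p,q}(-) = \operatorname{Hom}_{\SH(S)}(-,\Sigma^{p,q}A)$. Let $G$ be $\SL$ or
$\SL^c$. A (normalised) \emph{$G$-orientation} of $A$ assigns a class
$\thom(\Ec) \in A^{2n,n}(\Th_X(E))$ to each $G$-bundle $\Ec$ on $X \in \Sm_S$,
with underlying vector bundle $E$ of rank $n$, in such a way that:
\begin{enumerate}[(a)]
\item the classes are compatible with isomorphisms and pullbacks;
\item $\thom(\Ec \oplus \Ec') = \thom(\Ec) \cup \thom(\Ec')$;
\item the class of the trivial $G$-bundle of rank one on $S$ is the suspension
$\Sigma_T 1 \in A^{2,1}(T)$ of the unit.
\end{enumerate}
\end{definition}

\begin{para}
The cup product on the right with $\Sigma_T 1$ is the suspension isomorphism
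\[
\sigma \colon A^{p,q}(\Th_X(E)) \xrightarrow{\sim}
A^{p+2,q+1}(\Th_X(E \oplus 1)).
\]
The spectrum $A$ is called \emph{$\eta$-periodic} when $\id_A \wedge \eta$ is
invertible in $\SH(S)$. In this case the functors $A^{p,q}$ factor through
$\SHe$.
\end{para}

\begin{theorem}
\label{th:orientation}
If $A$ is $\eta$-periodic, then each $\SL$-orientation of $A$ has exactly one
extension to an $\SL^c$-orientation.
\end{theorem}
\begin{proof}
Let $\thom$ be an $\SL$-orientation, and $\Ec=(E,L,\lambda)$ an $\SL^c$-bundle of
rank $n$ on $X$. The isomorphism
\[
1 = L^{\otimes 2} \otimes (L^\vee)^{\otimes 2}
\xrightarrow{\lambda \otimes \id} \det E \otimes (L^\vee)^{\otimes 2}
= \det(E \oplus L^\vee \oplus L^\vee)
\]
makes $E \oplus L^\vee \oplus L^\vee$ an $\SL$-bundle $\widetilde{\Ec}$,
functorially in $\Ec$. Using the isomorphism
$\kappa_{L^\vee} \colon \Th_X(E \oplus 1^{\oplus 2}) \to
\Th_X(E \oplus L^\vee \oplus L^\vee)$ of \rref{p:kappa}, we set
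\begin{equation}
\label{eq:theta}
\theta(\Ec) = \sigma^{-2}\, \kappa_{L^\vee}^* \thom(\widetilde{\Ec})
\in A^{2n,n}(\Th_X(E)).
\end{equation}
These classes satisfy (a), by the naturality of $\kappa$. If $\Ec$ is an
$\SL$-bundle, then $\widetilde{\Ec} = \Ec \oplus 1 \oplus 1$ and
$\kappa_{L^\vee} = \id$. Since
$\thom(\Ec \oplus 1 \oplus 1) = \sigma^2\thom(\Ec)$ by the axioms for $\thom$, we
find that $\theta(\Ec)=\thom(\Ec)$. Thus $\theta$ extends $\thom$, and in
particular satisfies (c).

We conclude by trivialising line bundles, as in \cite[\S3.2]{Haution}. The bundle
$L$ becomes trivial over $L^\circ$, and by \rref{prop:odd} the pullback
$A^{p,q}(\Th_X(V)) \to A^{p,q}(\Th_{L^\circ}(V))$ is injective for every vector
bundle $V$. Applying this twice, it suffices to check (b) for $\theta$ when the
line bundles of $\Ec$ and $\Ec'$ are both trivial. By (a) and \rref{p:bundles} we
may then take $\Ec$ and $\Ec'$ to be $\SL$-bundles, for which (b) holds since
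$\theta$ extends $\thom$. Likewise, the classes assigned to $\Ec$ by two
extensions of $\thom$ agree over $L^\circ$, hence over $X$.
\end{proof}

\section{Computations of classifying spaces}

\subsection*{Spaces of torsors}

\begin{para}
\label{p:BG}
Let $G$ be one of the groups $\mu_n$, $\GL_n$, $\SL_n$, or
$\SL_n^c = \{(g,t) \in \GL_n \times \Gm \mid \det g = t^2\}$. We let $\BB G$ be
the space sending $X \in \Sm_S$ to the groupoid of fppf $G$-torsors on $X$. Thus
$\BGL_n$, $\BSL_n$, $\BSL_n^c$ classify vector bundles, $\SL$-bundles,
$\SL^c$-bundles of rank $n$ (with $n \geq 1$ in the last two cases).

The space $\BB\mu_n$ classifies line bundles $L$ with an isomorphism
$\lambda \colon L^{\otimes n} \to 1$, the associated torsor being
$\{l \in L \mid \lambda(l^{\otimes n})=1\}$. The \emph{Kummer map}
$\rho_n \colon \Gm \to \BB\mu_n$ classifies the torsor $\Gm \to \Gm$,
$u \mapsto u^n$. In other words, it sends $t$ to $(1,t^{-1})$.
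\end{para}

\begin{para}
Let $\Yc$ be a presheaf of groupoids with a map to $\BGL_n$, written
$y \mapsto E_y$. Its \emph{fibre} is the presheaf of groupoids of pairs
$(y,\alpha)$, where $\alpha \colon 1^{\oplus n} \to E_y$ is an isomorphism. The
fibre of $\BGL_n$ itself is equivalent to $S$. We will use the following standard
descent principle.
\end{para}

\begin{lemma}
\label{lemm:fibre}
A map $\Yc \to \Yc'$ of presheaves of groupoids over $\BGL_n$ is an
$\eta$-equivalence as soon as the induced map of fibres $F \to F'$ is one.
\end{lemma}
\begin{proof}
The group $\GL_n$ acts on $F$ by changing $\alpha$. The homotopy orbit space is
the homotopy colimit of the simplicial space $[k] \mapsto F \times (\GL_n)^k$.
Its value at $X$ is equivalent to the full subgroupoid of $\Yc(X)$ on those $y$
for which $E_y$ is trivial. As vector bundles are locally trivial, it maps to
$\Yc$ by a Zariski-local equivalence. This construction is functorial in $\Yc$,
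and each map $F \times (\GL_n)^k \to F' \times (\GL_n)^k$ is an
$\eta$-equivalence. We conclude by \rref{p:equiv}.
\end{proof}

\begin{para}
\label{p:model}
The classifying spaces of \cite{Haution} are the geometric models of
\cite[\S4.2]{MV}. It is well known that they agree with ours (see
\cite[Theorem~2.7]{Hoyois-cdh}); here is the argument in the form we need. Embed
$G$ in some $\GL_N$, and let $U_m$ be the scheme of subbundle embeddings
$1^{\oplus N} \to 1^{\oplus m}$. Setting $U_\infty = \colim_m U_m$, the map
$U_\infty \to S$ is a motivic equivalence \cite[Proposition~4.2.3]{MV}. The
geometric model is $\colim_m (U_m/G)$. (Filtered colimits of spaces are homotopy
colimits.)

The quotient $U_m/G$ classifies $G$-torsors together with an embedding of the
associated rank $N$ bundle as a subbundle of $1^{\oplus m}$. Forgetting the
embedding yields a map over $\BGL_N$
\[
\colim_m (U_m/G) \to \BB G.
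\]
If $F$ is the fibre of $\BB G$, the induced map of fibres is the projection
$U_\infty \times F \to F$. So the displayed map is an $\eta$-equivalence by
\rref{lemm:fibre}. The natural maps between geometric models are covered by
equivariant maps of the universal torsors, hence correspond to extension of the
structure group.
\end{para}

\subsection*{Diagonalisable groups}

\begin{theorem}
\label{th:diag}
Let $n \geq 1$. The following maps are $\eta$-equivalences:
\begin{enumerate}[(i)]
\item the map $S \to \BB\Gm$ classifying the trivial torsor;
\item the map $S \to \BB\mu_n$ classifying the trivial torsor, if $n$ is odd;
\item the Kummer map $\rho_n \colon \Gm \to \BB\mu_n$, if $n$ is even.
\end{enumerate}
\end{theorem}
\begin{proof}
We use \rref{p:model} with $N=1$, and let $m$ run over the positive even
integers. Then $U_m = \Ab^m \smallsetminus \{0\}$ and $U_m/\Gm = \Pp^{m-1}$. The
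map $v \mapsto v^{\otimes n}$ identifies $Y_m = U_m/\mu_n$ with the scheme
$\Oc(-n)^\circ$ over $\Pp^{m-1}$.

(i) By \rref{prop:even} each map $U_m \to \Pp^{m-1}$ is an $\eta$-equivalence.
Hence so is the map $U_\infty \to \BB\Gm$. Since $U_\infty$ is contractible, the
map $\BB\Gm \to S$ is an $\eta$-equivalence, and so is its section.

(ii) By \rref{prop:twist} and \rref{prop:even}, we have in $\SHe$
\[
\Th_{\Pp^{m-1}}(\Oc(-n)) \simeq \Th_{\Pp^{m-1}}(\Oc(-1)) = 0.
\]
So each map $Y_m \to \Pp^{m-1}$ is an $\eta$-equivalence. The same then holds for
$\BB\mu_n \to \BB\Gm$, and we apply (i).

(iii) We adapt an argument used for $\SL_n^c$ in \cite[\S6.2]{Haution}. By
\eqref{eq:cofibre} we have a cofibre sequence
\[
\Th_{Y_m}(\Oc(-1)) \to \Th_{\Pp^{m-1}}(\Oc(-1)) \to
\Th_{\Pp^{m-1}}(\Oc(-1) \oplus \Oc(-n)).
\]
In $\SHe$ the middle term vanishes by \rref{prop:even}. As $n$ is even, the last
term is isomorphic to the $T$-suspension of the middle one by \rref{prop:twist}.
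So the first term vanishes, which means that the projection
$U_m \times_{\Pp^{m-1}} Y_m \to Y_m$ is an $\eta$-equivalence. This projection may
be written as
\[
U_m \times \Gm \to Y_m, \qquad (v,t) \mapsto t\, v^{\otimes n}.
\]
Pass to the colimit, and restrict to the point $e=(1,0,0,\dots)$ of the
contractible space $U_\infty$. We obtain an $\eta$-equivalence
$\Gm \to \colim_m Y_m$, $t \mapsto t\, e^{\otimes n}$. The fibre of the torsor
$U_m \to Y_m$ over $t\, e^{\otimes n}$ is $\{ue \mid u^n=t\}$, so the
corresponding map to $\BB\mu_n$ is $\rho_n$.
\end{proof}

\begin{remark}
A torsor under a product of two groups is a pair of torsors. So \rref{th:diag}
determines $\Sup \BB G$ in $\SHe$ whenever $G$ is a finite product of groups
$\Gm$ and $\mu_n$.
\end{remark}

\subsection*{The groups \texorpdfstring{$\SL$, $\SL^c$ and $\GL$}{SL, SLc and GL}}

\begin{theorem}
\label{th:GL}
Let $n \geq 1$. The following maps are $\eta$-equivalences:
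\begin{enumerate}[(i)]
\item $\BSL_n \to \BSL_n^c$;
\item $\BSL_n \to \BGL_n$, if $n$ is odd;
\item $\BGL_{n-1} \to \BGL_n$, $E \mapsto E \oplus 1$, if $n$ is odd.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) This is a map over $\BGL_n$. The fibre of $\BSL_n$ classifies isomorphisms
$1 \to 1$, and that of $\BSL_n^c$ classifies line bundles $L$ with an isomorphism
$L^{\otimes 2} \to 1$. So the map of fibres is $\Gm \to \BB\mu_2$,
$t \mapsto (1,t) = \rho_2(t^{-1})$. We conclude by \rref{th:diag} and
\rref{lemm:fibre}.

(ii) The map factors as
\[
\BSL_n \to \BSL_n \times \BB\Gm \to \BGL_n.
\]
The first arrow adjoins the trivial line bundle, and is an $\eta$-equivalence by
\rref{th:diag}. The second one is $(E,\delta,L) \mapsto E \otimes L^\vee$. A
trivialisation of $E \otimes L^\vee$ identifies $E$ with $L^{\oplus n}$, and
$\delta$ with a trivialisation of $L^{\otimes n}$. So the fibre of the second
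arrow is $\BB\mu_n$. As $n$ is odd, the map $\BB\mu_n \to S$ is an
$\eta$-equivalence by \rref{th:diag}, and we apply \rref{lemm:fibre} with
$\Yc'=\BGL_n$.

(iii) Similarly, the map factors as
\[
\BGL_{n-1} \to \BGL_{n-1} \times \BB\Gm \to \BGL_n,
\]
where the first arrow is an $\eta$-equivalence, and the second one is
$(E,L) \mapsto E \oplus L$. (The middle term plays the role of the flag variety
in \cite[\S6.3]{Haution}.) The fibre of the second arrow is the scheme of line
subbundles of $1^{\oplus n}$ equipped with a complement. It is a torsor under a
vector bundle over $\Pp^{n-1}$. As $n-1$ is even, we conclude by \rref{cor:P2r}
and \rref{lemm:fibre}.
\end{proof}

\begin{remark}
We also recover the fact, proved in \cite[\S6.3]{Haution}, that
$\BSL_n \to \BGL_n$ has a section in $\SHe$ for every $n \geq 1$. Take $N=n$ in
\rref{p:model}, and let $E_m$ be the determinant of the tautological bundle on
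the grassmannian $U_m/\GL_n$, so that $E_m^\circ = U_m/\SL_n$. By \rref{p:sharp},
we have an isomorphism \eqref{eq:split} in $\SHe$ for each $E_m$. Its two
components are maps of pointed spaces which are compatible as $m$ varies, as are
the trivialisations of $\Oc(-1)$ over $E_m$. The colimit is therefore an
isomorphism, whose first component is the $T$-suspension of
$\Sup\BSL_n \to \Sup\BGL_n$.
\end{remark}

\end{document}
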